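\documentclass[prd,aps,amssymb,amsmath]{revtex4}

\begin{document}

\title{Bounds for the mixing picture of the QCD scalar channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quark structure of the light spin zero mesons in the two chiral nonet
linear sigma model is bounded analytically, at tree level, for the complete
next-to-leading potential together with infinitely many higher terms. An
axial U(1) selection rule makes scalars and pseudoscalars share their bare
four quark mass. With minimal kinetic and quark mass terms, physical pion
and kaon data, and $m[\pi(1300)]\le1300$ MeV, every such model has a pion
that is at most 44 percent four quark and an $a_0(980)$ that is at least 67
percent four quark. Both bounds are optimal. If the bare four quark nonet is
degenerate, as it is at leading order, the $\kappa$ is at least 54 percent
and the $f_0(980)$ at least 75 percent four quark. The conclusion for the
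$\kappa$ is reversed if the $K(1460)$ is the mixing partner of the kaon.
\end{abstract}

\maketitle

\section{Introduction}

The COMPASS collaboration has lately reported a strange pseudoscalar
resonance, $K(1690)$, for which the quark model has no room \cite{compass}.
A new lattice study finds that tetraquark operators are needed to resolve
the spectrum in the $\kappa$ and $a_0(980)$ channels \cite{lattice}. Both
results bear on an old question. How much of a light spin zero meson is
made of two quarks and two antiquarks? The usual evidence for a large share
in the scalars is the ordering
\begin{equation}
m[f_0(500)]<m[\kappa]<m[f_0(980)]\approx m[a_0(980)],
\end{equation}
which is natural for a four quark nonet \cite{Jaffe}. Such a nonet should
mix with the $q\bar q$ scalars \cite{Black,others}.

Fariborz, Jora and Schechter \cite{source,global} studied this mixing in a
linear sigma model with two chiral nonets. They found four quark contents of
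about 15 percent for the $\pi$ and $K$, 76 percent for the $a_0(980)$ and 91
percent for the $\kappa$. These numbers come from a leading order potential,
with at most eight quark and antiquark lines at a vertex \cite{0mass}. The
recent extension to glueballs \cite{glue} and a recent application to form
factors \cite{KMM} work at the same order. An earlier analysis allows any
potential \cite{toymodel}, but it leaves a free parameter and does not reach
the $a_0$ or the isoscalar scalars. It has thus remained open whether the
picture survives at the next order.

Here we answer this question with inequalities. The starting point can be
seen in the mass matrices of Ref.~\cite{global}, and in those of Napsuciale
and Rodr\'iguez \cite{NR}: one bare four quark mass appears for both
parities. We show that this follows from a selection rule which holds far
beyond leading order. We then derive bounds on the quark contents, show that
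the principal ones are optimal, and locate the terms that can evade them.

\section{Toy model beyond leading order}

The two quark and four quark nonets are $M=S+i\phi$ and $M'=S'+i\phi'$. Both
transform as $(3,\bar3)$ under SU(3)$_L\times$SU(3)$_R$, while under
U(1)$_A$
\begin{equation}
M\to e^{2i\nu}M,\qquad M'\to e^{-4i\nu}M'.
\end{equation}
We call a Lagrangian \emph{minimal} if it has the form
\begin{equation}
{\cal L}=-\frac12{\rm Tr}(\partial_\mu M\partial_\mu M^\dagger)
-\frac12{\rm Tr}(\partial_\mu M'\partial_\mu M'^\dagger)-V_0+2\,{\rm Tr}(AS),
\label{minimal}
\end{equation}
with any chirally invariant $V_0$. Flavor singlet (glueball) fields may be
added. The matrix $A={\rm diag}(A_1,A_1,A_3)$ is proportional to the quark
masses, and $r=A_3/A_1$. The leading order choice \cite{0mass,global} is
\begin{eqnarray}
V_0&=&-c_2{\rm Tr}(MM^\dagger)+c_4^a{\rm Tr}(MM^\dagger MM^\dagger)
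+d_2{\rm Tr}(M'M'^\dagger)
+e_3^a(\epsilon_{abc}\epsilon^{def}M^a_dM^b_eM'^c_f+{\rm h.c.})+V_\eta,
\nonumber\\
V_\eta&=&c_3\left[\gamma_1\ln\frac{\det M}{\det M^\dagger}
+(1-\gamma_1)\ln\frac{{\rm Tr}(MM'^\dagger)}{{\rm Tr}(M'M^\dagger)}\right]^2 ,
\end{eqnarray}
where $V_\eta$ reproduces the axial anomaly. Throughout we work at tree level
in a stable vacuum that conserves parity and isospin, with
$\langle M\rangle={\rm diag}(\alpha_1,\alpha_1,\alpha_3)$ and
$\langle M'\rangle={\rm diag}(\beta_1,\beta_1,\beta_3)$.

We consider two classes of Lagrangians. In the \emph{wide class}, each term
other than $V_\eta$ has at most one factor $M'$ and at most one factor
$M'^\dagger$. The dependence on $M$, $A$ and the glueballs is arbitrary, and
a term may carry two derivatives. The \emph{narrow class} is the subclass in
which the only such terms containing both $M'$ and $M'^\dagger$ are the
canonical kinetic term and $d_2{\rm Tr}(M'M'^\dagger)$. Here $d_2$ may depend
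on singlets built from $M$ and the glueballs. The leading order model is in
the narrow class.

To see how much these classes contain, treat $A$ as a spurion transforming
like $M$. Take a monomial with $n$ factors $M$ or $A$, $\bar n$ of their
conjugates, $n'$ factors $M'$ and $\bar n'$ factors $M'^\dagger$. Invariance
under U(1)$_A$ requires $n-\bar n=2(n'-\bar n')$. The number of quark and
antiquark lines is then a multiple of four, and obeys
\begin{equation}
N=2(n+\bar n)+4(n'+\bar n')\ge4|n'-\bar n'|+4(n'+\bar n')
=8\max(n',\bar n').
\label{rule}
\end{equation}
A second factor of $M'$ or $M'^\dagger$ therefore needs $N\ge16$. \emph{The
whole next order, $N=12$, lies in the wide class.} All but two of its
potential terms lie in the narrow class. The exceptions are
\begin{equation}
{\rm Tr}(MM^\dagger M'M'^\dagger)+{\rm Tr}(M^\dagger MM'^\dagger M'),\qquad
{\rm Tr}(MM'^\dagger)\,{\rm Tr}(M'M^\dagger).
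\end{equation}
Similarly, a monomial has at least $2|n'-\bar n'|+n'+\bar n'$ factors. If
$\max(n',\bar n')\ge2$ this is five or more, unless $n'=\bar n'=2$. Hence the
wide class contains every quark mass term with at most three meson fields
that has the U(1)$_A$ behavior of the QCD mass term. This is relevant to the
concern, raised in Ref.~\cite{source}, that the results might depend on the
choice of symmetry breaker.

The quark content must be defined so as to allow nonminimal kinetic terms. In
a given channel the fluctuations $\xi$ have
${\cal L}=-\frac12(\partial_\mu\xi^TZ\,\partial_\mu\xi+\xi^TX\xi)$. We use
the positive matrix $Z$ as the scalar product, so that the normal modes $e_n$
are orthonormal. Let $Q$ be the subspace in which only $M'$ fluctuates. The
four quark content $w_n$ is the squared length of the projection of $e_n$ on
$Q$. For $Z=1$ this is the definition of Ref.~\cite{source}. Any unit vector
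$q$ in $Q$ satisfies
\begin{equation}
q^TXq=\sum_n m_n^2\,(q\cdot e_n)^2,\qquad\sum_n(q\cdot e_n)^2=1.
\label{mean}
\end{equation}
Each channel with $I\ne0$ has a light state of mass $m$ and content $w$, and
a heavy state of mass $m'$ and content $1-w$. There $Q$ is one dimensional,
and Eq.~(\ref{mean}) gives the bare four quark squared mass as
\begin{equation}
y\equiv X_{22}/Z_{22}=w\,m^2+(1-w)\,m'^2 .
\label{ydef}
\end{equation}

Now hold $M$ and the glueballs at their vacuum values. In the wide class, the
part of ${\cal L}$ quadratic in $\delta M'$ has one $\delta M'$ and one
$\delta M'^\dagger$. It is unchanged by $\delta M'\to i\,\delta M'$. For a
hermitian flavor matrix $\lambda$, this operation turns the scalar
fluctuation $\delta M'\propto\lambda$ into the pseudoscalar one of the same
flavor. The term $V_\eta$ does not interfere. It vanishes for hermitian $M$
and $M'$, so it contributes to no scalar mass. With $M$ held fixed it is also
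blind to fluctuations with $I\ne0$, for which
${\rm Tr}(\langle M\rangle\lambda)=0$. Hence $y_a=y_\pi$ and $y_\kappa=y_K$,
that is,
\begin{eqnarray}
w_a m_a^2+(1-w_a)m_{a'}^2&=&w_\pi m_\pi^2+(1-w_\pi)m_{\pi'}^2,
\label{sr1}\\
w_\kappa m_\kappa^2+(1-w_\kappa)m_{\kappa'}^2&=&w_Km_K^2+(1-w_K)m_{K'}^2 .
\label{sr2}
\end{eqnarray}
These sum rules hold to all orders in the quark masses. In the narrow class
all four sides equal one number, $y=2\langle d_2\rangle$. This is also the
value of $q^TXq$ for every unit vector $q$ in the two dimensional space $Q$
of the isoscalar scalars.

For minimal Lagrangians we also use the Ward identities of
Ref.~\cite{toymodel}, Eqs.~(31) and (32), which hold for any $V_0$. With
$\hat e=(1,0)^T$ they read
\begin{equation}
X_\pi\binom{2\alpha_1}{2\beta_1}=4A_1\hat e,\quad
X_K\binom{\alpha_3+\alpha_1}{\beta_3+\beta_1}=2(A_3+A_1)\hat e,\quad
X_\kappa\binom{\alpha_3-\alpha_1}{\beta_3-\beta_1}=2(A_3-A_1)\hat e .
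\label{ward}
\end{equation}
The decay constants $F_\pi$ and $F_K$ are the projections of the first two
column vectors on the light eigenvectors.

The inputs are the central values \cite{PDG,FLAG}
\begin{eqnarray}
&&m_a=980,\quad m_{a'}=1439,\quad m_{\kappa'}=1425,\quad
m_\pi=135.0,\quad m_K=494.6\quad({\rm MeV}),\nonumber\\
&&r=27.23,\qquad F_K/F_\pi=1.193 .
\label{inputs}
\end{eqnarray}
The $\pi$ and $K$ masses are those of isospin symmetric QCD. The poorly known
$m_{\pi'}=1300\pm100$ MeV is varied. Below, dimensionful numbers without
units are in powers of GeV. All numerical values follow by substitution in
the displayed formulas.

\section{Summary of results}

We add the inputs in three stages, and collect the bounds in
Table~\ref{tab}.

The first stage uses only the four isovector masses, and applies to the whole
wide class. These masses are ordered as $m_\pi<m_a<m_{\pi'}<m_{a'}$. The two
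sides of Eq.~(\ref{sr1}) are weighted averages with a common value $y$, so
\begin{equation}
m_a^2\le y\le m_{\pi'}^2,\qquad
w_a=\frac{m_{a'}^2-y}{m_{a'}^2-m_a^2},\qquad
w_\pi=\frac{m_{\pi'}^2-y}{m_{\pi'}^2-m_\pi^2}.
\label{wy}
\end{equation}
It follows that
\begin{equation}
w_a\ge\frac{m_{a'}^2-m_{\pi'}^2}{m_{a'}^2-m_a^2},\qquad
w_\pi\le\frac{m_{\pi'}^2-m_a^2}{m_{\pi'}^2-m_\pi^2}.
\label{b1}
\end{equation}
The difference $w_a-w_\pi$ is linear in $y$ and positive at both ends of the
allowed interval. So the level ordering alone makes the $a_0(980)$ richer in
four quark content than the pion. For the inputs of Ref.~\cite{source}
($m_a=984.7$, $m_{a'}=1474$, $m_{\pi'}=1215$ and $m_\pi=137$ MeV),
Eq.~(\ref{b1}) gives $w_a>0.57$ and $w_\pi<0.35$. The contrast found there
thus holds for every Lagrangian in the wide class.

The second stage adds the kaon data, for minimal Lagrangians in the wide
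class. Projecting Eq.~(\ref{ward}) on the light eigenvectors gives relations
of the Glashow--Weinberg type \cite{GW},
\begin{equation}
F_\pi m_\pi^2=4A_1\sqrt{1-w_\pi},\qquad
F_Km_K^2=2(A_1+A_3)\sqrt{1-w_K}.
\end{equation}
Their ratio is
\begin{equation}
\frac{1-w_K}{1-w_\pi}=R\equiv
\left[\frac{2F_Km_K^2}{(1+r)F_\pi m_\pi^2}\right]^2=1.287 .
\label{R}
\end{equation}
Since $w_K\ge0$, we have $1-w_\pi\le1/R$. The pion must be at least 22
percent four quark, and the sum rule passes this on to the scalars:
\begin{equation}
y\le y_*\equiv m_\pi^2+\frac{m_{\pi'}^2-m_\pi^2}{R},\qquad
w_a\ge\frac{m_{a'}^2-y_*}{m_{a'}^2-m_a^2}.
\label{b2}
\end{equation}
The $a_0(980)$ is therefore mostly four quark for all $m_{\pi'}<1394$ MeV.
Equations (\ref{b1}) and (\ref{R}) also bound $w_K$ from above.

For comparison, the leading order formula for $y=2d_2$, Eq.~(A1) of
Ref.~\cite{global}, gives $w_a=0.53$ at $m_{\pi'}=1300$ MeV and $w_a=0.19$ at
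1400 MeV with the present masses. These values lie below the bound
(\ref{b2}). There is no conflict, because the leading order model does not
fit the kaon data. Its typical solution has $R\approx1.01$.

The third stage adds $m_{\kappa'}$, for minimal Lagrangians in the narrow
class. No mass is assumed for the broad $\kappa$ itself. The third column
vector in Eq.~(\ref{ward}) is the difference of the other two, so
\begin{equation}
\binom{g}{\tilde g}\equiv X_\kappa^{-1}\hat e
=\frac{(r+1)X_K^{-1}\hat e-2X_\pi^{-1}\hat e}{r-1}.
\label{gdef}
\end{equation}
In any two state channel $\det X=m^2m'^2$ and
$|X_{12}|=\sqrt{w(1-w)}\,(m'^2-m^2)$. Eliminating $m'$ by Eq.~(\ref{ydef})
gives
\begin{equation}
(X^{-1})_{11}=\frac{1-w}{m^2(1-wm^2/y)},\qquad
|(X^{-1})_{21}|=\frac{\sqrt{w(1-w)}\,(1-m^2/y)}{m^2(1-wm^2/y)} .
\end{equation}
Introduce $\varepsilon=m_K^2/y$ and
\begin{equation}
u=1-w_K=R\,\frac{y-m_\pi^2}{m_{\pi'}^2-m_\pi^2},\qquad
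C_K=\frac{r+1}{(r-1)m_K^2}=4.400,\qquad
C_\pi=\frac{2}{(r-1)Rm_\pi^2}=3.251 .
\label{udef}
\end{equation}
Then Eq.~(\ref{gdef}) becomes
\begin{eqnarray}
g&=&\frac{C_Ku}{1-(1-u)\varepsilon}-\frac{C_\pi u}{1-w_\pi m_\pi^2/y},
\label{g}\\
|\tilde g|&=&\left|\frac{C_\pi\sqrt{u(R-u)}\,(1-m_\pi^2/y)}{1-w_\pi m_\pi^2/y}
\mp\frac{C_K\sqrt{u(1-u)}\,(1-\varepsilon)}{1-(1-u)\varepsilon}\right| ,
\label{gt}
\end{eqnarray}
where the upper sign applies if the $\pi$ and $K$ mixing angles have the same
sign. From $y\ge m_a^2$ we get $\varepsilon<0.255$, and hence
$C_K(1-\varepsilon)>C_\pi$. Using
$u/[1-(1-u)\varepsilon]\le1-(1-\varepsilon)(1-u)$, we find
\begin{equation}
g\le C_K-C_\pi-(1-u)\left[C_K(1-\varepsilon)-C_\pi\right]<1.15 .
\label{gmax}
\end{equation}
On the other hand $g=y/(m_\kappa^2m_{\kappa'}^2)$. Thus $m_\kappa^2>0.428\,y$,
and
\begin{equation}
w_\kappa=\frac{m_{\kappa'}^2-y}{m_{\kappa'}^2-m_\kappa^2}
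\ge\frac{m_{\kappa'}^2-y}{m_{\kappa'}^2-0.428\,y}.
\label{b3}
\end{equation}
The right side decreases with $y$.

The $\kappa'$ mass also lowers the ceiling on $y$. The eigenvalues of
$X_\kappa^{-1}$ are $m_{\kappa'}^{-2}$ and $m_\kappa^{-2}=gm_{\kappa'}^2/y$,
and $g$ lies between them. Therefore
\begin{equation}
\tilde g^2=(m_\kappa^{-2}-g)(g-m_{\kappa'}^{-2})
=g\,(g-m_{\kappa'}^{-2})\left(\frac{m_{\kappa'}^2}{y}-1\right)
\le0.76\left(\frac{m_{\kappa'}^2}{y}-1\right).
\label{up}
\end{equation}
For $m_{\pi'}\le1400$ MeV, Eq.~(\ref{b2}) gives $\varepsilon>0.16$. If in
addition $y\ge1.2$ and $u\ge0.88$, then
$C_\pi(1-m_\pi^2/y)>3.20$ and
$C_K(1-\varepsilon)/[1-(1-u)\varepsilon]<3.77$. For either sign,
Eq.~(\ref{gt}) then gives
\begin{equation}
|\tilde g|\ge\sqrt u\left[3.20\sqrt{1.287-u}-3.77\sqrt{1-u}\right],
\label{down}
\end{equation}
and the right side is positive and increasing in $u$. Suppose that
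$m_{\pi'}\le1300$ MeV and $y\ge1.20$. Equation (\ref{udef}) gives $u>0.90$,
so Eq.~(\ref{down}) requires $|\tilde g|>0.75$, whereas Eq.~(\ref{up})
requires $|\tilde g|<0.73$. Suppose next that $m_{\pi'}\le1400$ MeV and
$y\ge1.35$. Now $u>0.88$, and the two requirements are $|\tilde g|>0.68$ and
$|\tilde g|<0.62$. Both suppositions fail, so
\begin{equation}
y<1.20\quad(m_{\pi'}\le1300\ {\rm MeV}),\qquad
y<1.35\quad(m_{\pi'}\le1400\ {\rm MeV}).
\label{ymax}
\end{equation}

The isoscalar scalars of the narrow class can be bounded without
diagonalizing their mass matrix, by the usual argument for eigenvalue
interlacing. Label them $f_1,f_2,f_3,\dots$ by increasing mass, with any
number of glueballs mixed in. Since $Q$ is two dimensional, it contains a
unit vector $q$ orthogonal to $f_2$. Put $c=(q\cdot f_1)^2$, so that
$c\le w_{f_1}$. Equation (\ref{mean}) gives
$y\ge c\,m_{f_1}^2+(1-c)m_{f_3}^2$. The same reasoning applies with $f_1$ and
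$f_2$ exchanged. Hence, for $m_{f_2}<m_{f_3}$,
\begin{equation}
w_{f_i}\ge\frac{m_{f_3}^2-y}{m_{f_3}^2-m_{f_i}^2},\qquad i=1,2 .
\label{b4}
\end{equation}
As a check, Ref.~\cite{global} has $y=1.26$ and masses of 742, 1085 and 1493
MeV. The bounds are then 0.57 and 0.92, close below its computed contents of
0.60 and 0.95. In the table we use $m_{f_2}=990$ MeV and the nominal
$m_{f_3}=1370$ MeV. For $f_1=\sigma$ we use the weaker form
$w_\sigma\ge1-y/m_{f_3}^2$, which holds for any $\sigma$ mass.

\begin{table}[ht]
\begin{tabular}{llccc}
\hline\hline
Lagrangians and inputs & $m_{\pi'}$ (MeV) & 1215 & 1300 & 1400\\
\hline
Wide class; isovector masses & $w_\pi\le$ & 0.36 & 0.44 & 0.52\\
 & $w_a\ge$ & 0.53 & 0.34 & 0.09\\
\hline
Wide class, minimal; add $m_K$, $F_K/F_\pi$, $r$\quad{}
 & $y\le$ & 1.152 & 1.318 & 1.527\\
 & $w_K\le$ & 0.17 & 0.28 & 0.38\\
 & $w_a\ge$ & 0.82 & 0.67 & 0.48\\
\hline
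Narrow class, minimal; add $m_{\kappa'}$, $m_{f_2}$, $m_{f_3}$
 & $y\le$ & 1.152 & 1.20 & 1.35\\
 & $w_a\ge$ & 0.82 & 0.78 & 0.64\\
 & $w_\kappa\ge$ & 0.57 & 0.54 & 0.46\\
 & $w_{f_0(980)}\ge$ & 0.80 & 0.75 & 0.58\\
 & $w_\sigma\ge$ & 0.38 & 0.36 & 0.28\\
\hline\hline
\end{tabular}
\caption{Bounds on the four quark contents, and on $y$ in GeV$^2$, for the
inputs (\ref{inputs}). Entries are rounded in the safe direction. Each column
also holds for smaller $m_{\pi'}$, and each block inherits the bounds above
it.}
\label{tab}
\end{table}

We now show that Eqs.~(\ref{b1}) and (\ref{b2}) cannot be improved. Take the
minimal narrow class model
\begin{eqnarray}
V_0&=&{\rm Tr}\,f(MM^\dagger)
+\frac y2{\rm Tr}\left[(M'-B)(M'-B)^\dagger\right]+V_\eta,\nonumber\\
B&=&\det M^\dagger\left[b_0(M^\dagger)^{-1}+b_1M+b_2MM^\dagger M\right],
\label{family}
\end{eqnarray}
with $f$ a polynomial, $\gamma_1=1$ and $c_3<0$, so that $V_\eta\ge0$. The
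matrix $B$ is a polynomial and transforms like $M'$, including under
U(1)$_A$. Choose any $0<\alpha_1<\alpha_3$ and $0<A_1<A_3$. The vacuum
conditions are $f'(\alpha_j^2)=A_j/\alpha_j$ and $\beta_j=b(\alpha_j)$, where
\begin{equation}
b(s)=\alpha_1^2\alpha_3\,(b_0/s+b_1s+b_2s^3).
\end{equation}
The $a_0$ mass matrix is
\begin{equation}
X_a=\begin{pmatrix}x_1+yt^2&-yt\\-yt&y\end{pmatrix},\qquad
x_j=2f'(\alpha_j^2)+4\alpha_j^2f''(\alpha_j^2),\qquad t=b'(\alpha_1).
\label{Xa}
\end{equation}
Since $s\,b(s)$ is a general quadratic polynomial in $s^2$, the three numbers
$\beta_1$, $\beta_3$ and $t$ can be prescribed freely. So can $x_1$ and
$x_3$, through $f''$.

This vacuum is stable if $x_1,x_3>0$. Indeed, the second term of
Eq.~(\ref{family}) gives a positive squared mass to $M'-B$. The first term
gives $M$ the squared masses $x_j$, $2A_j/\alpha_j$ and
$2(A_3\pm A_1)/(\alpha_3\pm\alpha_1)$, all of which are positive.

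Given $y$ in the interval (\ref{wy}), the four isovector masses determine
$X_\pi$ and $X_a$ up to the signs of the mixing angles. Equation (\ref{Xa})
can reproduce any such $X_a$. Equation (\ref{ward}) and $F_\pi$ then fix
$\alpha_1$, $\beta_1$ and $A_1$ so as to reproduce $X_\pi$. Hence every value
allowed by Eq.~(\ref{b1}) occurs. If also $y\le y_*$, the kaon data determine
$X_K$, and with it $\alpha_3$ and $\beta_3$. The condition $\alpha_3>\alpha_1$
is the same as $g>0$. It holds by Eq.~(\ref{g}), since $m_\pi^2/y<0.02$. So
every $y$ from $m_a^2$ to $y_*$ occurs with the physical kaon data. The third
stage bounds are not claimed to be optimal.

As an example, take $m_{\pi'}=1300$ MeV, $w_K=0.14$ and the upper sign in
Eq.~(\ref{gt}). Then $y=1.135$, $g=1.091$ and $|\tilde g|=0.714$, which give
\begin{equation}
m_\kappa=0.72\ {\rm GeV},\quad m_{\kappa'}=1.42\ {\rm GeV},\quad
w_\pi=0.33,\quad w_a=0.84,\quad w_\kappa=0.59 .
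\end{equation}
This model has the physical $m_K$, $F_K/F_\pi$ and $r$. Its strange scalar
masses may be compared with the leading order values of 1.07 and 1.62 GeV
\cite{global}.

Some restriction on the potential is unavoidable. Add to Eq.~(\ref{family})
the U(1)$_A$ invariant expression
\begin{equation}
d_4{\rm Tr}\left[(M'M'^\dagger-BB^\dagger)^2\right],\qquad d_4>0,
\label{N16}
\end{equation}
all of whose terms have $N\ge16$. It is nonnegative and vanishes at the
vacuum, which therefore stays stable. It leaves $X_\pi$ unchanged, and
replaces $y$ by $y+8d_4\beta_1^2$ in Eq.~(\ref{Xa}). For $\beta_1\ne0$ we can
raise this entry to $m_{a'}^2$ and choose $t=0$ and $x_1=m_a^2$. The four
isovector masses are then reproduced with a pure two quark $a_0(980)$. Thus
$N=16$ is exactly the order at which Eq.~(\ref{sr1}) can fail, and these
masses imply no lower bound on $w_a$ for unrestricted potentials.

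\section{Physical interpretation of the bounds}

The sum rules have a simple meaning. In a channel with $I\ne0$ the propagator
of the two quark field is $(X_{22}-sZ_{22})/\det(X-sZ)$, which vanishes at
$s=y$. The scalar and pseudoscalar propagators have different poles but the
same zero. A state lying near that zero couples weakly to the two quark
field. The pion lies far from it, while the $a_0(980)$ lies close.

The strange sector needs more care. In the minimal narrow class,
Eqs.~(\ref{ydef}) and (\ref{udef}) give
\begin{equation}
m_{K'}^2=m_K^2+\frac{y-m_K^2}{u}<m_K^2+\frac{m_{\pi'}^2-m_\pi^2}{R},
\end{equation}
so $m_{K'}<1.33$ GeV for $m_{\pi'}\le1400$ MeV. No such state is established.
The leading order model has the same difficulty, with $m_{K'}=1195$ MeV
\cite{global}. Suppose instead that $K'$ is the $K(1460)$, with the mass of
1482 MeV measured by LHCb \cite{PDG}. Then one must leave the narrow class.
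Equation (\ref{sr2}) still holds in the wide class, and becomes
\begin{equation}
(2.031-m_\kappa^2)\,w_\kappa=1.952\,w_K-0.166 .
\end{equation}
For any $m_\kappa\le1.1$ GeV, the content $w_\kappa=0.91$ of
Ref.~\cite{source} would require $w_K>0.46$, rather than 0.14. In a minimal
model with $m_{\pi'}\le1300$ MeV, the table gives $w_K\le0.28$ and hence
$w_\kappa<0.47$. The nature of the $\kappa$ in this model therefore depends
on the identity of the excited kaon. The first two stages, and with them the
conclusion about the $a_0(980)$, do not.

As in Ref.~\cite{source}, the masses are tree level quantities. After
K-matrix unitarization of an elastic channel they mark the energies where the
phase shift passes through $90^\circ$, and for broad states they can be far
from the complex poles. For this reason the tabulated bounds use neither
$m_\sigma$ nor $m_\kappa$. The other masses have been identified with their
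measured values. Lowering $m_{a'}$ by its quoted error of 34 MeV changes the
bound 0.67 to 0.64. The isoscalar entries are more sensitive, because
$m_{f_3}$ is poorly known.

The bounds are statements about the two nonet model. They omit meson loops,
which contribute to $F_K/F_\pi$ in QCD, as well as vector mesons and radially
excited nonets. We have not obtained comparable bounds for the $\eta$ and
$\eta'$, nor shown that the $\sigma$ is more than half four quark. Of the
omitted effects, the loop correction to Eq.~(\ref{R}) is the natural one to
study next, since the second and third stages rest on that equation.

\end{document}
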